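\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for rough outer perturbations]{Optimal bounds for the
Dirichlet spectrum under rough outer perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\Omega'$ be bounded open sets, and suppose that the first
Dirichlet eigenvalue of $\Omega'\setminus\overline\Omega$ is at least $\mu$.
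Colbois, Girouard and Iversen estimated how much $\lambda_k(\Omega')$ rises when
$\Omega'$ is cut off at distance $\eps$ from $\Omega$. We find the best possible
bound, on Riemannian manifolds, for all values of the parameters. It is given by
an arithmetic--geometric mean, does not depend on $k$, and is exponentially
small in $\eps\sqrt\mu$. In $\R^n$ we also prove the sharp inequality
$\lambda_k(\Omega')^{-1/2}\le\lambda_k(\Omega)^{-1/2}+2\mu^{-1/2}$ for convex
$\Omega$, and for Lipschitz $\Omega$ we compute the largest possible value of
$\lambda_k(\Omega)-\lambda_k(\Omega')$ to leading order as $\mu\to\infty$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $M$ be a complete Riemannian manifold. We write
$\lambda_1(U)\le\lambda_2(U)\le\cdots$ for the Dirichlet eigenvalues of a bounded
open set $U\subset M$, and we put $\lambda_1(\emptyset)=\infty$. Enlarging a set
$\Omega$ to a set $\Omega'$ lowers these numbers. Colbois, Girouard and
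Iversen~\cite{CGI} showed that the loss can be estimated from
$\lambda_1(\Omega'\setminus\overline\Omega)$, however large or irregular the
added part is. Their main theorem compares $\Omega'$ with the part of $\Omega'$
lying near $\Omega$. Under geometric conditions on $\Omega$, they deduce a bound
for $\lambda_k(\Omega)-\lambda_k(\Omega')$.

In this paper we determine the optimal form of their main theorem. We then obtain
the optimal rate and the optimal constant for
$\lambda_k(\Omega)-\lambda_k(\Omega')$ when $\Omega$ is convex or Lipschitz.

\subsection{Statement of results}
Throughout, $\Omega$ is a nonempty bounded open set, $d=d(\cdot,\Omega)$, and
\[
\Omega^\eps=\{d<\eps\},\qquad \Omega_\eps=\{x: d(x,\Omega^c)>\eps\}.
\]
For $\mu>0$, the admissible perturbations form the family
\[
\cP(\Omega,\mu)=\{\Omega'\supset\Omega\text{ bounded and open}:\
\lambda_1(\Omega'\setminus\overline\Omega)\ge\mu\}.
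\]

\subsubsection*{Global estimates}
Let $\lambda=\lambda_k(\Omega')$, $t=\mu/\lambda$ and $0<\alpha<1/4$. The main
theorem of~\cite{CGI} states that
\begin{equation}\label{eq:CGI}
\lambda_k(\Omega^\eps\cap\Omega')-\lambda\le b_k\,\lambda\,t^{-(1/2-2\alpha)}
\qquad\text{for }\eps=2t^{-\alpha}\lambda^{-1/2},
\end{equation}
provided that $t^{1/2-2\alpha}\ge32a_k$. The constants $a_k,b_k$ grow doubly
exponentially with $k$. To state the optimal bound, put
\[
T(p,q)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{p\cos^2\theta+q\sin^2\theta}}
\qquad(p,q>0).
\]
By Gauss's formula, $\pi/(2T(p,q))$ is the arithmetic--geometric mean of
$\sqrt p$ and $\sqrt q$. In each variable, $T$ decreases strictly from $\infty$
to $0$. For $\lambda<\mu$ and $\eps>0$ there is therefore a unique number
$F=F(\lambda,\mu,\eps)>\lambda$ with
\[
T(F-\lambda,\mu-\lambda)=\eps .
\]

\begin{theorem}\label{thm:main}
Let $\Omega'\in\cP(\Omega,\mu)$ and $\lambda_k(\Omega')\le\lambda<\mu$. Then for
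every $\eps>0$,
\begin{equation}\label{eq:main}
\lambda_k(\Omega^\eps\cap\Omega')\le F(\lambda,\mu,\eps)\le
\lambda+\frac{\mu-\lambda}{\sinh^4\left(\frac\eps2\sqrt{\mu-\lambda}\right)} .
\end{equation}
The first inequality is optimal. For any $n\ge2$, $k\ge1$, $0<\lambda<\mu$ and
$\eps>0$, the number $F(\lambda,\mu,\eps)$ is the supremum of
$\lambda_k(\Omega^\eps\cap\Omega')$ over all complete $n$-manifolds and all
connected $\Omega\subset\Omega'$ satisfying the hypotheses.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item For the value of $\eps$ in~\eqref{eq:CGI}, the error in~\eqref{eq:main} is
asymptotic to $16\lambda t\exp(-4t^{1/2-\alpha})$ as $t\to\infty$. This holds for
all $0<\alpha<1/2$, and nothing depends on $k$.
\item The condition $\lambda<\mu$ cannot be dropped, because $F\to\infty$ as
$\lambda\nearrow\mu$.
\item As a relation between $\eps$ and the two differences of eigenvalues, the
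theorem is sharp already in the Euclidean plane (Proposition~\ref{prop:plane}).
\end{itemize}
\end{remark}

\subsubsection*{Local estimates}
The remaining results concern $M=\R^n$, $n\ge2$. If
$\lambda_k(\Omega)-\lambda_k(\Omega^\eps)=O(\eps^\gamma)$, then~\eqref{eq:CGI}
with the best choice of $\alpha$ gives
$\lambda_k(\Omega)-\lambda_k(\Omega')=O(\mu^{-\gamma/(4+2\gamma)})$.
Theorem~\ref{thm:main} gives $O(\mu^{-\gamma/2}\log^\gamma\mu)$. The next theorem
removes the logarithm when the local estimate holds for resolvents. It requires
no regularity of $\Omega$.

Fix $\tau\ge0$, and let $R_U$ be the Dirichlet resolvent $(-\Delta+\tau)^{-1}$ of
$U$, extended by zero to $L^2(\R^n)$. Let $j^2$, with $j>0$, be the first
Dirichlet eigenvalue of the unit ball.

\begin{theorem}\label{thm:res}
Let $\Omega'\in\cP(\Omega,\mu)$ and $\eps=3(j+1)/\sqrt\mu$. Then, as quadratic
forms,
\[
0\le R_{\Omega'}-R_\Omega\le2\,(R_{\Omega^\eps\cap\Omega'}-R_\Omega)+\frac2\mu .
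\]
\end{theorem}

We apply this under the conditions on $\Omega$ used in~\cite{CGI}. An open set
$U$ satisfies the \emph{weak Hardy inequality} with constants $a\ge4$, $b\ge0$ if
$\int v^2/\delta^2\le a\int(|\nabla v|^2+bv^2)$ for all $v\in C_c^\infty(U)$,
where $\delta=d(\cdot,U^c)$.

\begin{cor}\label{cor:families}
Let $\eps_0>0$, $\mu>0$, $k\ge1$ and $\Omega'\in\cP(\Omega,\mu)$.
\begin{enumerate}
\item If $(\Omega^{\eps_0})_{\eps_0}\subset\Omega$, then
\[
\lambda_k(\Omega)-\lambda_k(\Omega')\le
C(n)\,\bigl(\lambda_k(\Omega)+\eps_0^{-2}\bigr)^{3/2}\mu^{-1/2}.
\]
\item Suppose that, for all $\eps\le\eps_0$, we have
$(\Omega^\eps)_{N\eps}\subset\Omega$ and $\Omega^\eps$ satisfies the weak Hardy
inequality with constants $a,b$. Then, with $L=\lambda_k(\Omega)+b+\eps_0^{-2}$,
\[
\lambda_k(\Omega)-\lambda_k(\Omega')\le C(n,a,N)\,L\,(L/\mu)^{1/\sqrt a}.
\]
\end{enumerate}
\end{cor}

The hypothesis of (1) says that $\Omega^c$ is a union of closed balls of radius
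$\eps_0$. By~\cite{NST}, it holds as soon as each point of $\partial\Omega$ lies
on a closed ball of radius $2\eps_0$ contained in $\Omega^c$. Thus (1) covers the
rolling ball condition of~\cite{CGI}.

\subsubsection*{Convex and Lipschitz domains}
For a convex inner domain there is a sharp inequality, valid for all $k$ and
$\mu$ and independent of the dimension.

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^n$ be convex and $\Omega'\in\cP(\Omega,\mu)$. Then for every
$k$,
\[
\frac1{\sqrt{\lambda_k(\Omega')}}\le
\frac1{\sqrt{\lambda_k(\Omega)}}+\frac2{\sqrt\mu}.
\]
\end{theorem}

For each $k$, the boxes $\Omega=(-r,r)\times(0,L)^{n-1}$ and
$\Omega'=(-r',r')\times(0,L)^{n-1}$, with $r'=r+\pi/\sqrt\mu$, give equality in
the limit $L\to\infty$.

Now let $\Omega$ be a Lipschitz domain with outer normal $\nu$. Let
$\lambda_{l+1}(\Omega)=\dots=\lambda_{l+m}(\Omega)$ be an eigenvalue of
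multiplicity $m$, with eigenspace $E\subset L^2(\Omega)$. Denote by
$\beta_{l+1}\ge\dots\ge\beta_{l+m}$ the eigenvalues of the quadratic form
$\int_{\partial\Omega}(\partial_\nu u)^2$ on $E$. This defines $\beta_k$ for every
$k$. We shall see that $0<\beta_k<\infty$.

\begin{theorem}\label{thm:lip}
For every bounded Lipschitz domain $\Omega\subset\R^n$ and every $k$,
\[
\sup_{\Omega'\in\cP(\Omega,\mu)}\bigl(\lambda_k(\Omega)-\lambda_k(\Omega')\bigr)
=\frac{\pi\beta_k+o(1)}{\sqrt\mu}\qquad\text{as }\mu\to\infty .
\]
\end{theorem}

When $\Omega$ is smooth, the right-hand side is what Hadamard's formula gives for
a collar of width $\pi/\sqrt\mu$. So, to first order, no rough perturbation is
worse than the collar. Taking $\Omega$ to be a ball shows that the exponent $1/2$
in Corollary~\ref{cor:families}(1) is optimal. The method of~\cite{CGI} gives at
most $1/6$ in that case.

\subsection{Discussion of results}
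Convergence of the spectrum as $\mu\to\infty$, without a rate, is due to
Daners~\cite{Daners}. To our knowledge, the estimates of~\cite{CGI} were the best
available in terms of $\mu$. The estimates in \cite{BLL,Davies93,Davies00,LMS,SS}
use the distance between the domains or the measure of their difference, and
these need not be small here. Exact asymptotics are known for special
perturbations, such as small displacements of the boundary~\cite{KT} and thin
tubes~\cite{AO}.

Several of our tools are borrowed. Exponential decay at the rate
$\sqrt{\mu-\lambda}$ is what Agmon's method~\cite{Agmon} leads one to expect. The
new point in Theorem~\ref{thm:main} is the exact bound. It comes from the IMS
localization formula (see~\cite{Simon}) with an optimally chosen partition of
unity, and the extremal examples are built from the classical solutions of
Lam\'e's equation~\cite[Ch.~XXIII]{WW}. Averaging over translated balls is an idea
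of Lieb~\cite{Lieb}. Lemma~\ref{lem:davies} is a small variation on an argument of
Davies~\cite{Davies00}. The comparison of Pr\"ufer angles in
Section~\ref{sec:oned} is modelled on that of Ashbaugh and Benguria~\cite{AB}. The
reduction of Theorem~\ref{thm:lip} to a boundary integral is close to the approach
of~\cite{AO}.

Two questions remain. We do not determine the best bound in
Theorem~\ref{thm:main} when $M=\R^n$ and $\lambda$ itself is prescribed. Nor do we
know whether the exponent in Corollary~\ref{cor:families}(2) is optimal for $a>4$.

\section{Global estimates}\label{sec:global}

Functions in $H^1_0$ are always extended by zero. We often use the following
standard facts. If $u\in H^1_0(U)$ and $h$ is bounded and Lipschitz, then
$hu\in H^1_0(U\cap\{h\neq0\})$ and
\begin{equation}\label{eq:product}
|\nabla(hu)|^2=\nabla u\cdot\nabla(h^2u)+u^2|\nabla h|^2 .
\end{equation}

\subsection{The upper bound}
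\begin{proof}[Proof of~\eqref{eq:main}]
Suppose that $\Lambda=\lambda_k(\Omega^\eps\cap\Omega')>F$. Put
$p=\Lambda-\lambda$ and $q=\mu-\lambda$, so that $T=T(p,q)<\eps$. By the
definition of $T$, the solution of
\[
\theta'=\sqrt{p\cos^2\theta+q\sin^2\theta},\qquad\theta(0)=0,
\]
satisfies $\theta(T)=\pi/2$. Let $\Theta=\theta(T\min\{1,d/\eps\})$. Then
$\Theta=0$ on $\overline\Omega$, $\Theta=\pi/2$ outside $\Omega^\eps$, and almost
everywhere
\[
|\nabla\Theta|^2\le(T/\eps)^2\,(p\cos^2\Theta+q\sin^2\Theta).
\]

In the span of the first $k$ eigenfunctions of $\Omega'$, choose $u\ne0$ such that
$u\cos\Theta$ is orthogonal to the first $k-1$ eigenfunctions of
$\Omega^\eps\cap\Omega'$. We have $u\cos\Theta\in H^1_0(\Omega^\eps\cap\Omega')$
and $u\sin\Theta\in H^1_0(\Omega'\setminus\overline\Omega)$. Therefore
\begin{align*}
0\ge\int|\nabla u|^2-\lambda u^2
&=\int|\nabla(u\cos\Theta)|^2+|\nabla(u\sin\Theta)|^2
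-(|\nabla\Theta|^2+\lambda)u^2\\
&\ge\int\bigl(p\cos^2\Theta+q\sin^2\Theta-|\nabla\Theta|^2\bigr)u^2>0 .
\end{align*}
This contradiction proves the first inequality.

For the second, substitute $t=\sqrt q\tan\theta$ in the definition of $T$, and use
the symmetry $t\mapsto\sqrt{pq}/t$. For all $p,q>0$,
\[
T(p,q)=\int_0^\infty\frac{dt}{\sqrt{(t^2+p)(t^2+q)}}
=2\int_0^{(pq)^{1/4}}\frac{dt}{\sqrt{(t^2+p)(t^2+q)}}
\le\frac2{\sqrt q}\arsinh\bigl((q/p)^{1/4}\bigr).
\]
Taking $p=F-\lambda$ gives $\sinh(\eps\sqrt q/2)\le(q/p)^{1/4}$, as required.
\end{proof}

\subsection{Optimality}
Let $0<\lambda<\mu$ and $\Lambda>\lambda$ with $\Lambda\ne\mu$. Put
$T=T(\Lambda-\lambda,\mu-\lambda)$ and $P(w)=(w-\lambda)(w-\Lambda)(w-\mu)$. Let
$w(x)$ solve
\[
w''=-2P'(w),\qquad w(0)=\mu,\quad w'(0)=0 .
\]
Then $w'^2=-4P(w)$, so $w$ is even and oscillates between $\mu$ and $\Lambda$. The
substitution $w=\Lambda\cos^2\theta+\mu\sin^2\theta$ shows that its half-period is
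$T$. In particular, $w(\pm T)=\Lambda$.

Set $V=\lambda+\Lambda+\mu-2w$, and $\psi_e=\sqrt{|w-e|}$ for $e\in\R$. Where
$w\neq e$, Taylor's expansion of $P(e)$ about $w$ gives
\begin{equation}\label{eq:lame}
\frac{\psi_e''}{\psi_e}=\frac{P(w)}{(w-e)^2}-\frac{P'(w)}{w-e}
=V-e+\frac{P(e)}{(w-e)^2}.
\end{equation}
Hence $\psi_\lambda$, $\psi_\Lambda$, $\psi_\mu$ are positive eigenfunctions of
$-d^2/dx^2+V$ on the circle $S=\R/2T\Z$, on $(-T,T)$ and on $(0,2T)$ respectively,
with Dirichlet conditions on the intervals. The first eigenvalues of these three
problems are thus $\lambda$, $\Lambda$, $\mu$. We write $|x|_*$ for the distance
from $x$ to $2T\Z$.

\begin{proof}[Proof of the optimality in Theorem~\ref{thm:main}]
Take $\lambda<\Lambda<F(\lambda,\mu,\eps)$ with $\Lambda\neq\mu$. Then $T>\eps$.
Give $M=S\times\R$ the complete metric $dx^2+w(x)^2dy^2$, and let
$\ell=\pi/\sqrt{\lambda\Lambda\mu}$. On functions of the form
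$w^{-1/2}\psi(x)\sin(\pi y/\ell)$, the operator $-\Delta$ acts by
\[
\psi\longmapsto-\psi''+\Bigl(\frac{\psi_0''}{\psi_0}
+\frac{\lambda\Lambda\mu}{w^2}\Bigr)\psi=-\psi''+V\psi .
\]
The last equality is~\eqref{eq:lame} with $e=0$. So if $I$ is an open interval of
length $\ell$, the sets $S\times I$, $(-T,T)\times I$ and $(0,2T)\times I$ have
first eigenvalues $\lambda$, $\Lambda$ and $\mu$.

Let $J$ be a union of $k$ such intervals with disjoint closures, and let $J^*$ be
its convex hull. For $0<\delta<T-\eps$, consider the connected sets
\[
\Omega=(-\delta,\delta)\times J^*,\qquad\Omega'=\Omega\cup(S\times J).
\]
By monotonicity, $\lambda_k(\Omega')\le\lambda$ and
$\lambda_1(\Omega'\setminus\overline\Omega)\ge\mu$. Since $|x|_*$ is $1$-Lipschitz
on $M$,
\[
\Omega^\eps\cap\Omega'\subset U_\delta:=\Omega\cup\bigl((-T,T)\times J\bigr).
\]
As $\delta\to0$, the normalized first eigenfunctions of $U_\delta$ stay bounded in
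$H^1_0((-T,T)\times J^*)$. Any weak limit has $L^2$ norm $1$ and vanishes almost
everywhere outside the separated rectangles $(-T,T)\times J$. It therefore belongs
to $H^1_0((-T,T)\times J)$. It follows that
\[
\liminf_{\delta\to0}\lambda_k(\Omega^\eps\cap\Omega')\ge
\liminf_{\delta\to0}\lambda_1(U_\delta)\ge\Lambda .
\]
Letting $\Lambda\to F$ settles the case $n=2$. For $n>2$, take the product of $M$,
$\Omega$ and $\Omega'$ with a flat torus.
\end{proof}

\begin{proposition}\label{prop:plane}
Let $k\ge1$, $p,q>0$ and $0<\eps<T(p,q)$. There are bounded open sets
$\Omega\subset\Omega'\subset\R^2$ with
\[
\lambda_k(\Omega^\eps\cap\Omega')-\lambda_k(\Omega')\ge p,\qquad
\lambda_1(\Omega'\setminus\overline\Omega)-\lambda_k(\Omega')\ge q .
\]
\end{proposition}

\begin{proof}
Take $\lambda=1$, $\Lambda=1+p+2\eta$ and $\mu\ge1+q+2\eta$ with $\mu\neq\Lambda$,
where $\eta>0$ and $\mu$ are so small that $T>\eps$. Cutting off the periodic
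function $\psi_\lambda$ gives $\phi_1,\dots,\phi_k\in C_c^\infty(-L,L)$, for some
$L$, with disjoint supports and
$\int\phi_i'^2+V\phi_i^2<(\lambda+\eta)\int\phi_i^2$. For large $N$, put
$g=\pi/\sqrt{N+V}$ and
\[
\Omega'=\{|x|<L,\ 0<y<g(x)\},\qquad\Omega=\Omega'\cap\{|x|_*<T-\eps\}.
\]
Since $g'/g=O(1/N)$, the test functions $\phi_i\,g^{-1/2}\sin(\pi y/g)$ give
$\lambda_k(\Omega')\le N+\lambda+2\eta$. On the other hand, Poincar\'e's inequality
in $y$ gives $\int|\nabla v|^2\ge\int(\partial_xv)^2+(N+V)v^2$ for
$v\in H^1_0(\Omega')$. Applying the one-dimensional bounds on each horizontal line,
we get $\lambda_1(\Omega^\eps\cap\Omega')\ge N+\Lambda$ and
$\lambda_1(\Omega'\setminus\overline\Omega)\ge N+\mu$.
\end{proof}

\section{Local estimates}\label{sec:local}

From now on $M=\R^n$. Put $\cE(v)=\int|\nabla v|^2+\tau v^2$. If $U\subset U'$,
then $R_Uf$ is the $\cE$-orthogonal projection of $R_{U'}f$ onto $H^1_0(U)$. Hence
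\begin{equation}\label{eq:proj}
\langle(R_{U'}-R_U)f,f\rangle=\cE(R_{U'}f-R_Uf)
=\min_{\phi\in H^1_0(U)}\cE(R_{U'}f-\phi).
\end{equation}
We write $\chi_{z,r}$ for the $L^2$-normalized first Dirichlet eigenfunction of the
ball $B(z,r)$. Its eigenvalue is $j^2/r^2$.

\subsection{Reduction to a collar}
\begin{lemma}\label{lem:lieb}
Let $\Omega'\in\cP(\Omega,\mu)$ and $r=j\sqrt{2/\mu}$. For $v\in H^1_0(\Omega')$,
\[
\int_{\{d\ge2r\}}v^2\le\frac2\mu\int_{\{d>0\}}|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Let $d(z)\ge r$ and $\chi=\chi_{z,r}$. Then
$\chi v\in H^1_0(\Omega'\setminus\overline\Omega)$. For smooth $v$, and so in
general, \eqref{eq:product} and the equation for $\chi$ give
\[
\mu\int\chi^2v^2\le\int|\nabla(\chi v)|^2
=\int\chi^2|\nabla v|^2+\frac\mu2\int\chi^2v^2 .
\]
Integrate over all such $z$. The weight $\int_{d(z)\ge r}\chi_{z,r}(x)^2\,dz$ is at
most $1$. It equals $1$ if $d(x)\ge2r$, and it vanishes if $d(x)=0$. The lemma
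follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $f\in L^2(\R^n)$ and $u=R_{\Omega'}f$, and put
\[
I=\langle(R_{\Omega'}-R_\Omega)f,f\rangle,\qquad
I_\eps=\langle(R_{\Omega'}-R_{\Omega^\eps\cap\Omega'})f,f\rangle .
\]
By~\eqref{eq:proj}, $I\ge\int_{\{d>0\}}|\nabla u|^2$. With $r$ as in
Lemma~\ref{lem:lieb}, let $h=\min\{1,(d-2r)_+/(\eps-2r)\}$. Since
$\eps-2r\ge3/\sqrt\mu$, the lemma gives $\int u^2|\nabla h|^2\le\frac29I$. Moreover
$hu\in H^1_0(\Omega'\setminus\overline\Omega)$, so $\mu\|hu\|^2\le\cE(hu)$.
By~\eqref{eq:product},
\[
\cE(hu)=\int fh^2u+\int u^2|\nabla h|^2
\le\frac{\|f\|^2}{2\mu}+\frac12\cE(hu)+\frac29I .
\]
As $(1-h)u\in H^1_0(\Omega^\eps\cap\Omega')$, formula~\eqref{eq:proj} yields
$I_\eps\le\cE(hu)\le\|f\|^2/\mu+I/2$. This rearranges to
$I\le2(I-I_\eps)+2\|f\|^2/\mu$, which is the claim.
\end{proof}

\subsection{A variant of an estimate of Davies}
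\begin{lemma}\label{lem:davies}
Let $U$ be bounded and open, $\delta=d(\cdot,U^c)$, $c\ge2$ and $\tau>0$. Suppose
that
\begin{equation}\label{eq:hardy}
\frac1{c^2}\int\frac{v^2}{\delta^2}\le\cE(v)+\sqrt\tau\int\frac{v^2}\delta
\qquad\text{for all }v\in C_c^\infty(U).
\end{equation}
Then $\|R_U-R_{U_t}\|\le C(c)\,\tau^{-1}(t\sqrt\tau)^{2/c}$ for all $t>0$.
\end{lemma}

\begin{proof}
By scaling we may take $\tau=1$. As $\|R_U\|\le1$, we may also take $t\le1$.
Young's inequality in~\eqref{eq:hardy} gives $\|v/\delta\|^2\le C\cE(v)$, so
\eqref{eq:hardy} extends to $H^1_0(U)$. Let $\|f\|=1$ and $v=R_Uf$. Then
$\cE(v)\le1$ and $\|v/\delta\|\le C$.

Put $\omega=\max\{\delta,2t\}^{-1/c}$. By~\eqref{eq:product},
\[
\cE(\omega v)\le\int f\omega^2v
+\frac1{c^2}\int_{\{\delta>2t\}}\frac{\omega^2v^2}{\delta^2}.
\]
Apply~\eqref{eq:hardy} to $\omega v$ and cancel the last integral. Since
$\omega^2\le1+1/\delta$, we obtain
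\[
\frac{(2t)^{-2/c}}{c^2}\int_{\{\delta\le2t\}}\frac{v^2}{\delta^2}
\le\int f\omega^2v+\int\frac{\omega^2v^2}\delta\le C .
\]
Thus $\int_{\{\delta\le2t\}}v^2\le Ct^{2+2/c}$. Now let
$h=\min\{1,(2-\delta/t)_+\}$, so that $(1-h)v\in H^1_0(U_t)$. By~\eqref{eq:proj}
and~\eqref{eq:product},
\[
\langle(R_U-R_{U_t})f,f\rangle\le\cE(hv)=\int fh^2v+\int v^2|\nabla h|^2
\le Ct^{1+1/c}+Ct^{2/c}\le Ct^{2/c}.\qedhere
\]
\end{proof}

\subsection{Families of inner domains}
\begin{proof}[Proof of Corollary~\ref{cor:families}]
In case (1), put $c=2$, $b=0$ and $N=1$. In case (2), put $c=\sqrt a$. Let
$\tau=\lambda_k(\Omega)+b+n^2\eps_0^{-2}$. We claim that for all $\eps>0$,
\begin{equation}\label{eq:collar}
\|R_{\Omega^\eps}-R_\Omega\|\le C\tau^{-1}(\eps\sqrt\tau)^{2/c}.
\end{equation}
This is trivial if $\eps>\eps_0/2$, since then $\eps\sqrt\tau\ge1$. Otherwise, by
Lemma~\ref{lem:davies}, it suffices to find a bounded open set
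$U\supset\Omega^\eps$ which satisfies~\eqref{eq:hardy} and
$U_{N\eps}\subset\Omega$. In case (2), $U=\Omega^\eps$ will do.

In case (1), let $\rho$ be the distance to $\{d\ge\eps_0\}$, and let
$U=\{\rho>\eps_0-\eps\}$. Then $\Omega^\eps\subset U\subset\Omega^{\eps_0}$ and
$\delta=\rho-(\eps_0-\eps)$ in $U$. Hence
$U_\eps=\{\rho>\eps_0\}=(\Omega^{\eps_0})_{\eps_0}\subset\Omega$. Since
$\rho^2-|x|^2$ is concave, $\Delta\delta\le(n-1)/\rho\le2(n-1)/\eps_0$ in $U$, in
the sense of distributions. For $v\in C_c^\infty(U)$ this gives
\begin{align*}
0\le\int\Bigl|\nabla v-\frac{v\nabla\delta}{2\delta}\Bigr|^2
&=\int|\nabla v|^2-\frac{v^2}{4\delta^2}
-\frac12\nabla\Bigl(\frac{v^2}\delta\Bigr)\cdot\nabla\delta\\
&\le\int|\nabla v|^2-\frac{v^2}{4\delta^2}+\frac{n-1}{\eps_0}\,\frac{v^2}\delta .
\end{align*}
So~\eqref{eq:hardy} holds, and~\eqref{eq:collar} is proved.

Since $\lambda_k(\Omega)\le\tau$, the min--max principle gives
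$\lambda_k(\Omega)-\lambda_k(\Omega')\le4\tau^2\|R_{\Omega'}-R_\Omega\|$. If
$\mu\ge\tau$, Theorem~\ref{thm:res} and~\eqref{eq:collar} bound this by
$C\tau(\tau/\mu)^{1/c}$. If $\mu<\tau$, that bound is trivial.
\end{proof}

\section{Convex domains}\label{sec:convex}

We reduce Theorem~\ref{thm:convex} to the following one-dimensional statement,
which is proved in Section~\ref{sec:oned}.

\begin{lemma}\label{lem:oned}
Let $W>0$ and $V\ge0$ be smooth functions on $\R$ with $W'\ge0$. For an open
interval $I$, put
\[
\ell(I)=\inf_{0\ne\psi\in C_c^\infty(I)}
\frac{\int(\psi'^2+V\psi^2)W}{\int\psi^2W}.
\]
Let $p,q,\eta>0$. If $\ell(-\infty,-\eta)\ge p^2$ and $\ell(\eta,\infty)\ge q^2$,
then $\ell(\R)\ge\kappa^2$, where
\[
\frac1\kappa=\frac1p+\frac2q+\frac{4\eta}\pi .
\]
\end{lemma}

Let $\Omega$ be convex and $\Omega'\in\cP(\Omega,\mu)$. Put
$\Lambda=\lambda_k(\Omega)$ and $\lambda_*=(\Lambda^{-1/2}+2\mu^{-1/2})^{-2}$. The
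signed distance $s=d(\cdot,\Omega)-d(\cdot,\Omega^c)$ is convex, and
$|\nabla s|=1$ almost everywhere.

\begin{lemma}\label{lem:onefunction}
Let $v\in C_c^\infty(\Omega')$ satisfy $\int|\nabla v|^2<\lambda_*\int v^2$. Then
there is $h\in C_c^\infty(-\infty,0)$ with
\begin{equation}\label{eq:good}
\int|\nabla(h(s)v)|^2<\Lambda\int h(s)^2v^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_0,m_1,m_2$ be the images under $s$ of the measures $|\nabla v|^2dx$,
$v\nabla v\cdot\nabla s\,dx$ and $v^2dx$. For smooth $h$,
\begin{align*}
Q(h)&:=\int|\nabla(h(s)v)|^2=\int h^2\,dm_0+2hh'\,dm_1+h'^2\,dm_2,\\
N(h)&:=\int h(s)^2v^2=\int h^2\,dm_2 .
\end{align*}
Suppose that the lemma fails. Then $Q\ge\Lambda N$ on $C_c^\infty(-\infty,0)$. We
also have $Q\ge\mu N$ on $C_c^\infty(0,\infty)$, because
$\Omega'\in\cP(\Omega,\mu)$. Convexity gives $\Delta s\ge0$. So for
$0\le\zeta\in C_c^\infty(\R)$,
\[
0\ge\int\nabla s\cdot\nabla(\zeta(s)v^2)=\int\zeta'\,dm_2+2\zeta\,dm_1 ,
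\]
that is, $m_2'\ge2m_1$.

Let $\rho\ge0$ be a mollifier supported in $(-\eta,\eta)$, and set
\[
f_0=\rho*m_0+\eta(\Lambda+\mu),\qquad f_1=\rho*m_1,\qquad f_2=\rho*m_2+\eta .
\]
Then $f_2>0$ and $f_2'\ge2f_1$. By the Cauchy--Schwarz inequality,
$f_1^2\le f_0f_2$. Define $Q_\eta$ and $N_\eta$ by replacing $dm_i$ with
$f_i(t)\,dt$. They are averages of $Q$ and $N$ over translations of $h$ by less
than $\eta$, plus $\eta\int(h'^2+(\Lambda+\mu)h^2)$ and $\eta\int h^2$
respectively. Therefore
\[
Q_\eta\ge\Lambda N_\eta\ \text{ on }C_c^\infty(-\infty,-\eta),\qquad
Q_\eta\ge\mu N_\eta\ \text{ on }C_c^\infty(\eta,\infty).
\]
Choose $w>0$ with $w'/w=f_1/f_2$, and put $W=f_2/w^2$ and
$V=(f_0f_2-f_1^2)/f_2^2$. Then $V\ge0$ and $W'/W=(f_2'-2f_1)/f_2\ge0$. With
$\psi=hw$,
\[
Q_\eta(h)=\int(\psi'^2+V\psi^2)W,\qquad N_\eta(h)=\int\psi^2W .
\]
Lemma~\ref{lem:oned} gives $Q_\eta\ge\kappa^2N_\eta$ on $C_c^\infty(\R)$, where
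$\kappa^2\to\lambda_*$ as $\eta\to0$. Fix $h$ equal to $1$ near the support of $m_2$
and near that of $m_0$, and let $\eta\to0$. We get
$\int|\nabla v|^2\ge\lambda_*\int v^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $\lambda_k(\Omega')<\lambda_*$. Then there is a $k$-dimensional
subspace of $C_c^\infty(\Omega')$ whose unit sphere $\Sigma$ consists of functions
satisfying the hypothesis of Lemma~\ref{lem:onefunction}. For fixed $h$, the set of
$v\in\Sigma$ satisfying~\eqref{eq:good} is open and invariant under $v\mapsto-v$.
By compactness, there are finitely many $h_i\in C_c^\infty(-\infty,0)$ and an even
continuous partition of unity $(\alpha_i)$ on $\Sigma$ such that the pair
$(h_i,v)$ satisfies~\eqref{eq:good} whenever $\alpha_i(v)>0$. Put
\[
\phi_v=\Bigl(\sum_i\alpha_i(v)h_i(s)^2\Bigr)^{1/2}v\in H^1_0(\Omega).
\]
Since $|\phi_v|$ is the length of the vector $(\sqrt{\alpha_i(v)}\,h_i(s)v)_i$,
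\[
\int|\nabla\phi_v|^2\le\sum_i\alpha_i(v)\int|\nabla(h_i(s)v)|^2
<\Lambda\int\phi_v^2 .
\]
The map $v\mapsto\phi_v$ is odd and continuous from $\Sigma$ to $L^2(\Omega)$. By
the Borsuk--Ulam theorem, some $\phi_v$ is orthogonal to the first $k-1$
eigenfunctions of $\Omega$. This contradicts $\Lambda=\lambda_k(\Omega)$.
\end{proof}

\section{Lipschitz domains}\label{sec:lip}

In this section $\Omega$ is a bounded Lipschitz domain,
$G=\R^n\setminus\overline\Omega$ and $\tau=0$. Constants may depend on $\Omega$, but
never on $\Omega'$.

We use two known facts about a function $u\in H^1_0(\Omega)$ with
$\Delta u\in L^2(\Omega)$. First, by a theorem of
Ne\v{c}as~\cite[Theorem~4.24]{McLean}, the normal derivative in Green's formula
belongs to $L^2(\partial\Omega)$, and
\begin{equation}\label{eq:necas}
\|\partial_\nu u\|_{L^2(\partial\Omega)}\le C\|\Delta u\|_{L^2(\Omega)} .
\end{equation}
Second, there are $u_i\in C^\infty(\overline\Omega)$ such that $u_i\to u$ in
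$H^1(\Omega)$ and in $H^1(\partial\Omega)$, $\Delta u_i\to\Delta u$ in
$L^2(\Omega)$, and $\partial_\nu u_i\to\partial_\nu u$ in $L^2(\partial\Omega)$;
see~\cite{CD} and~\cite[Appendix~A]{MS}.

Suppose that $-\Delta u=\lambda u$ and that $X$ is a smooth vector field. Apply the
divergence theorem to
$2(X\cdot\nabla u_i)\nabla u_i-(|\nabla u_i|^2-\lambda u_i^2)X$ and pass to the
limit. This gives Rellich's identity
\begin{equation}\label{eq:rellich}
\int_\Omega2(DX\,\nabla u)\cdot\nabla u-(|\nabla u|^2-\lambda u^2)\dive X
=\int_{\partial\Omega}(\partial_\nu u)^2\,X\cdot\nu .
\end{equation}
So $\beta_k$ is finite by~\eqref{eq:necas}, and positive by~\eqref{eq:rellich} with
$X(x)=x$.

\subsection{Trace inequalities}
The constant $\pi$ in Theorem~\ref{thm:lip} comes from the following lemma.

\begin{lemma}\label{lem:half}
Let $H$ be an open half-space, and let $U$ be a bounded open set with
$\lambda_1(U\cap H)\ge\mu$. For $v\in H^1_0(U)$,
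\[
\int_{\partial H}v^2\le\frac\pi{\sqrt\mu}\int_H|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $H=\{x_n>0\}$, $v\in C_c^\infty(U)$ and
$\int_{\partial H}v^2=1$. Put
\[
w(t)=\|v(\cdot,t)\|_{L^2(\R^{n-1})},\qquad
e(t)=\|\nabla v(\cdot,t)\|^2_{L^2(\R^{n-1})}.
\]
The function $w$ is Lipschitz, $w(0)=1$, $w(t)=0$ for large $t$, and $w'^2\le e$.
Let $h=\sin(\pi w)/(\pi w)$, a smooth function of $w^2$. Then $|h|\le1$ and
$h(0)=0$, so the restriction of $h(x_n)v$ to $H$ lies in $H^1_0(U\cap H)$. Hence
\begin{align*}
\frac\mu{\pi^2}\int_0^\infty\sin^2(\pi w)=\mu\int_Hh^2v^2
\le\int_H|\nabla(hv)|^2
&=\int_0^\infty\bigl((hw)'\bigr)^2+h^2(e-w'^2)\\
&\le\int_0^\infty e-\sin^2(\pi w)\,w'^2 .
\end{align*}
It follows that
\[
\int_0^\infty e\ge\frac{2\sqrt\mu}\pi\int_0^\infty\sin^2(\pi w)\,|w'|
\ge\frac{2\sqrt\mu}\pi\int_0^1\sin^2(\pi y)\,dy=\frac{\sqrt\mu}\pi .\qedhere
\]
\end{proof}

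\begin{lemma}\label{lem:trace}
Given $\eta>0$, there is a compact set $K\subset\partial\Omega$, whose complement
in $\partial\Omega$ has area less than $\eta$, with the following property. For all
large $\mu$, all $\Omega'\in\cP(\Omega,\mu)$ and all $v\in H^1_0(\Omega')$,
\begin{align}
\mu\int_Gv^2+\sqrt\mu\int_{\partial\Omega}v^2&\le C\int_G|\nabla v|^2,
\label{eq:crude}\\
\sqrt\mu\int_Kv^2&\le(\pi+\eta)\int_G|\nabla v|^2 .\label{eq:sharp}
\end{align}
The constant $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is Lipschitz, there are $N,r_0>0$, finitely many open sets
$O_i\subset G$ covering $G\cap\Omega^{r_0}$, and unit vectors $e_i$, such that
$d(x+te_i)\ge2t/N$ for $x\in O_i$ and $0<t<r_0$. Let $r=j\sqrt{2/\mu}$. For large
$\mu$, integration along $e_i$ gives
\[
\|v\|_{L^2(O_i)}\le\|v\|_{L^2(\{d\ge2r\})}+Nr\|\nabla v\|_{L^2(G)} .
\]
With Lemma~\ref{lem:lieb}, this bounds the first term in~\eqref{eq:crude}. The
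second is then bounded by the usual trace inequality
$\int_{\partial\Omega}v^2\le C\int_G(|v||\nabla v|+v^2)$.

In each of finitely many charts, $\Omega$ is a subgraph $\{x_n<g(x')\}$ with $g$
Lipschitz. By the theorems of Rademacher, Egorov and Lusin, we can choose $K$ as a
finite disjoint union of compact pieces, each lying in one chart, over which $g$ is
uniformly differentiable and $\nabla g$ is continuous.

Fix $R>0$ and put $\rho=R/\sqrt\mu$. In what follows, $o(1)$ refers to
$\mu\to\infty$ and is uniform in $x_0\in K$. Let $B=B(x_0,2\rho)$, and work in the
chart of the piece containing $x_0$. Raising the tangent plane at $x_0$ slightly
gives an affine function $\ell$ with
\[
0\le\ell-g\le o(1)\rho\qquad\text{for }|x'-x_0'|\le2\rho .
\]
Let $H=\{x_n>\ell(x')\}$. Then $H\cap B\subset G$, so
$\lambda_1(\Omega'\cap B\cap H)\ge\mu$. On $K\cap B$, the area element
$\sqrt{1+|\nabla g|^2}$ is $1+o(1)$ times that of $\partial H$. For
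$\psi\in H^1_0(\Omega'\cap B)$, integration along vertical segments from
$\partial\Omega$ to $\partial H$ gives
\[
\|\psi\|_{L^2(K)}\le(1+o(1))\|\psi\|_{L^2(\partial H)}
+o(1)\rho^{1/2}\|\nabla\psi\|_{L^2(G)} .
\]
By Lemma~\ref{lem:half}, therefore,
\[
\sqrt\mu\int_K\psi^2\le(\pi+o(1))\int_G|\nabla\psi|^2 .
\]
This inequality holds for $\psi=\chi_{z,\rho}v$ and every $z\in\R^n$. Indeed, it is
trivial unless $B(z,\rho)$ contains a point $x_0\in K$, and in that case
$B(z,\rho)\subset B$. Integrate it over $z$, using
\[
\int\chi_{z,\rho}^2\,dz=1,\qquad\int\chi_{z,\rho}\nabla\chi_{z,\rho}\,dz=0,\qquad
\int|\nabla\chi_{z,\rho}|^2\,dz=\frac{j^2\mu}{R^2}.
\]
Together with~\eqref{eq:crude}, this yields
\[
\sqrt\mu\int_Kv^2\le(\pi+o(1))\bigl(1+Cj^2R^{-2}\bigr)\int_G|\nabla v|^2 .
\]
Choosing $R$ large proves~\eqref{eq:sharp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}
Put $\lambda=\lambda_k(\Omega)$. Let $E$ be its eigenspace, and let $\Pi$ be the
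orthogonal projection of $L^2(\R^n)$ onto $E$.

\subsubsection*{Upper bound}
Let $\Omega'\in\cP(\Omega,\mu)$ and $A=R_{\Omega'}-R_\Omega\ge0$. For
$f\in L^2(\R^n)$, put $v=Af\in H^1_0(\Omega')$. By~\eqref{eq:proj} and Green's
formula,
\[
\langle Af,f\rangle=\|\nabla v\|^2
=\int_Gfv-\int_{\partial\Omega}v\,\partial_\nu(R_\Omega f).
\]
From~\eqref{eq:necas} and~\eqref{eq:crude} we get $\|A\|\le C\mu^{-1/2}$ for large
$\mu$.

Now let $f\in E$ with $\|f\|=1$. The identity becomes
$\lambda\|\nabla v\|^2=-\int_{\partial\Omega}v\,\partial_\nu f$.
Using~\eqref{eq:sharp} on $K$ and~\eqref{eq:crude} on the rest of
$\partial\Omega$, we find
\[
\lambda\mu^{1/4}\|\nabla v\|\le\sqrt{\pi+\eta}\,
\|\partial_\nu f\|_{L^2(\partial\Omega)}
+C\|\partial_\nu f\|_{L^2(\partial\Omega\setminus K)} .
\]
Since $E$ is finite-dimensional, the last term tends to $0$ with $\eta$, uniformly
in $f$. Thus, uniformly in $f$ and $\Omega'$,
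\begin{equation}\label{eq:PAP}
\langle Af,f\rangle\le\lambda^{-2}\mu^{-1/2}
\Bigl(\pi\int_{\partial\Omega}(\partial_\nu f)^2+o(1)\Bigr).
\end{equation}
For any $\sigma>0$, positivity of $A$ gives
\[
R_{\Omega'}\le R_\Omega+(1+\sigma)\Pi A\Pi+(1+\sigma^{-1})\|A\|(1-\Pi).
\]
The operator on the right preserves $E$ and $E^\perp$. It tends to $R_\Omega$ in
norm as $\mu\to\infty$. So for large $\mu$, its eigenvalues numbered
$l+1,\dots,l+m$ in decreasing order are those of its restriction to $E$. The
min--max principle and~\eqref{eq:PAP} now give
\[
\frac1{\lambda_k(\Omega')}-\frac1\lambda\le
(1+\sigma)\frac{\pi\beta_k+o(1)}{\lambda^2\sqrt\mu}.
\]
Multiply by $\lambda\lambda_k(\Omega')\le\lambda^2$. As $\sigma$ is arbitrary, the
upper bound follows.

\subsubsection*{Lower bound}
Let $X$ be a smooth, compactly supported vector field with $|X|\le1$, and let
$\Phi_t$ be its flow. Pull back the energy and the $L^2$ norm from
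$\Phi_t(\Omega)$ to $\Omega$. We obtain the forms
\[
\int_\Omega|(D\Phi_t)^{-T}\nabla u|^2\det D\Phi_t,\qquad
\int_\Omega u^2\det D\Phi_t ,
\]
which are affine in $t$ up to relative errors $O(t^2)$. First-order perturbation
theory \cite[Chapter~VII]{Kato} gives
\[
\lambda_k(\Phi_t(\Omega))=\lambda-t\beta_k(X)+o(t)\qquad\text{as }t\searrow0 .
\]
Here $\beta_{l+1}(X)\ge\dots\ge\beta_{l+m}(X)$ are the eigenvalues on $E$ of the
quadratic form on the left of~\eqref{eq:rellich}.

Take $\Omega'=\Omega\cup\Phi_t(\Omega)$ and $D=\Omega'\setminus\overline\Omega$. If
$x\in D$, then $\Phi_{-t}(x)\in\Omega$. So every orbit of the flow meets $D$ in
time intervals of length at most $t$. For $\phi\in C_c^\infty(D)$ and $x\in\R^n$,
the one-dimensional Poincar\'e inequality then gives
\[
\int_{|s|<\sqrt t}\phi(\Phi_sx)^2\,ds\le
\frac{t^2}{\pi^2}\int_{|s|<\sqrt t+t}|\nabla\phi(\Phi_sx)|^2\,ds .
\]
Integrate in $x$. The Jacobians of these maps $\Phi_s$ are $1+O(\sqrt t)$, so
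$\lambda_1(D)\ge(1-O(\sqrt t))\pi^2/t^2$.

Fix $0<\sigma<1$ and choose $t=(1-\sigma)\pi/\sqrt\mu$. For large $\mu$ we have
$\Omega'\in\cP(\Omega,\mu)$, and
\[
\lambda-\lambda_k(\Omega')\ge\lambda-\lambda_k(\Phi_t(\Omega))
=\frac{(1-\sigma)\pi\beta_k(X)+o(1)}{\sqrt\mu}.
\]
Finally, by Lusin's theorem and smoothing, there is a sequence of admissible fields
$X$ converging to $\nu$ almost everywhere on $\partial\Omega$. Along this sequence
$\beta_k(X)\to\beta_k$, by~\eqref{eq:rellich} and dominated convergence. Letting
$\sigma\to0$ completes the proof.\qed

\section{Proof of Lemma~\ref{lem:oned}}\label{sec:oned}

Put $H=W'/W\ge0$, and note that $\kappa<p$ and $2\kappa<q$. Fix $S>\eta$. We shall
construct a function $Y$ on $(-S,S)$ which is locally Lipschitz except for upward
jumps at $\pm\eta$, and which satisfies
\begin{equation}\label{eq:riccati}
Y'\ge\kappa^2+Y^2-V-HY\qquad\text{almost everywhere.}
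\end{equation}
This suffices. Indeed, for $\psi\in C_c^\infty(-S,S)$, integration by parts then
gives
\[
0\le\int(\psi'+Y\psi)^2W\le\int\bigl(\psi'^2+(Y^2-Y'-HY)\psi^2\bigr)W
\le\int\bigl(\psi'^2+(V-\kappa^2)\psi^2\bigr)W,
\]
and $S$ is arbitrary.

\subsubsection*{The right interval}
Let $\phi\not\equiv0$ solve $-W^{-1}(W\phi')'+V\phi=q^2\phi$ with $\phi(S)=0$. By
strict domain monotonicity, $\ell(t,S)>q^2$ for $\eta\le t<S$. So $\phi$ has no zero
in $[\eta,S)$. There the function $y=-\phi'/\phi$ satisfies $y'=q^2+y^2-V-Hy$. Write
$y=q\cot(q\sigma)$ with $0<\sigma<\pi/q$. Then
\[
-\sigma'=1-V\,\frac{\sin^2(q\sigma)}{q^2}-H\,\frac{\sin(2q\sigma)}{2q}
\ge1-V\,\frac{\sin^2(\kappa\sigma)}{\kappa^2}
-H\,\frac{\sin(2\kappa\sigma)}{2\kappa}.
\]
The inequality holds because $2\kappa\sigma<\pi$, and because $x^{-1}\sin x$ is
decreasing on $[0,\pi]$ and nonpositive on $[\pi,2\pi]$. Multiplying by
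$\kappa^2/\sin^2(\kappa\sigma)$, we see that $Y=\kappa\cot(\kappa\sigma)$
satisfies~\eqref{eq:riccati}. Moreover, $Y(\eta+)\ge\kappa\cot(\kappa\pi/q)$.

\subsubsection*{The left interval}
In the same way, the solution with $p^2$ in place of $q^2$ which vanishes at $-S$
gives a smooth function $y$ on $(-S,-\eta]$ with $y'=p^2+y^2-V-Hy$. Where $y\le0$,
put $Y=y$. Then~\eqref{eq:riccati} holds there almost everywhere, since $p>\kappa$.
Where $y>0$, write $y=p\tan(p\sigma)$ with $0<\sigma<\pi/(2p)$. Then
\[
\sigma'=1-V\,\frac{\cos^2(p\sigma)}{p^2}-H\,\frac{\sin(2p\sigma)}{2p}
\ge1-V\,\frac{\cos^2(\kappa\sigma)}{\kappa^2}
-H\,\frac{\sin(2\kappa\sigma)}{2\kappa},
\]
so $Y=\kappa\tan(\kappa\sigma)$ satisfies~\eqref{eq:riccati}. Altogether, $Y$ is a
Lipschitz function of $y$, and $Y(-\eta-)\le\kappa\tan(\kappa\pi/(2p))$.

\subsubsection*{The middle interval}
For $|t|\le\eta$, put
\[
Y(t)=\kappa\tan\Bigl(\kappa\Bigl(\frac\pi{2p}+\eta+t\Bigr)\Bigr).
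\]
The definition of $\kappa$ reads
$\frac\pi{2p}+2\eta=\frac\pi{2\kappa}-\frac\pi q$. Hence $Y$ increases from
$\kappa\tan(\kappa\pi/(2p))$ to $\kappa\cot(\kappa\pi/q)$ on this interval, and both
jumps are upward. Since $Y>0$ and $Y'=\kappa^2+Y^2$, inequality~\eqref{eq:riccati}
holds here too.\qed

\end{document}
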